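\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ot}{\otimes}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\title{Upper noncommutative Khintchine inequalities by factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dirksen and Ricard proved that an upper Khintchine inequality in
$L_\infty$ passes, with the same constant, to every noncommutative
symmetric space. We obtain their theorem from an explicit factorization
and Ky Fan's inequality for the singular values of a product. The same
factorization gives their Orlicz moment inequality for Rademacher sums
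without free probability or an interpolation theorem, and with no
condition on the lower index.
\end{abstract}

\section{Introduction}

Let $x_1,\dots,x_d$ be measurable operators affiliated with a semi-finite
von Neumann algebra $(\cM,\tau)$. Their column and row square functions
will always be denoted by
$$x=\Big(\sum_{i=1}^d x_i^*x_i\Big)^{1/2},\qquad
  x'=\Big(\sum_{i=1}^d x_ix_i^*\Big)^{1/2}.$$
The upper Khintchine inequality of Lust-Piquard and Pisier
\cite{LP86,LPP91} (see also \cite{PX03}) says that for $2\leq q<\infty$ and
independent Rademacher variables $\varepsilon_i$,
\begin{equation}\label{Lq}
\mathbb E\,\tau\Big(\Big|\sum_{i=1}^d\varepsilon_ix_i\Big|^q\Big)
\leq K_q\big(\tau(x^q)+\tau(x'^q)\big),
\end{equation}
where $K_q$ depends only on $q$. To reach $q=\infty$ one has to change the
variables. Let $(c_i)$ be a sequence in a von Neumann algebra $\cN$ with a
normal faithful tracial state $\nu$. It \emph{satisfies an upper Khintchine
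inequality in $L_\infty(\cM)$} with constant $C>0$ if
\begin{equation}\label{Linf}
\Big\|\sum_{i=1}^d c_i\ot x_i\Big\|_\infty
\leq C\max\{\|x\|_\infty,\|x'\|_\infty\}
\qquad(d\geq1,\ x_1,\dots,x_d\in\cM).
\end{equation}
This holds with $C=2$ for free normalized semi-circular variables and for
the generators of a free group \cite{HP93}.

Dirksen and Ricard \cite{DR13} showed that (\ref{Linf}) controls the whole
distribution function of $y=\sum c_i\ot x_i$, and hence its norm in any
symmetric space. Their proof is the simplest we know of in the literature.
For each level $t$, they compress $y$ by spectral projections of $x$ and
$x'$ and apply (\ref{Linf}) to the compression. This leaves two remainder
terms, which are handled by three properties of distribution functions:
subadditivity, invariance under adjoints, and a bound by the trace of the
support.

We keep their idea of applying (\ref{Linf}) once for each $t$, but we
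modify the coefficients in an invertible way, dividing them by
$a=\max(1,x/t)$ on the right and by $b=\max(1,x'/t)$ on the left. This
gives
$$y=b\,u\,a\qquad\text{with}\qquad\|u\|_\infty\leq Ct .$$
No remainder appears, and one textbook inequality, applied to this product,
finishes the proof. The original argument is already short, so the saving
is a few lines: the decomposition and the estimates of its pieces
disappear, and one property of distribution functions is quoted instead of
three. The saving is larger for the moment inequality of \cite{DR13},
which we deduce in section~3 straight from (\ref{Lq}).

Cutting off a function $f$ by means of the weight $\max(1,|f|/t)$ is an old
device, familiar from the interpolation of Hardy spaces \cite{Ki99}. A
factorization of another kind, $x_i=\alpha u_i+u_i\beta$, was combined with
(\ref{Linf}) by Cadilhac \cite{Ca19}, and the method was extended by
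Cadilhac and Ricard \cite{CR19}. It is obtained by duality from an optimal
decomposition in $L_1$, and gives two-sided estimates in interpolation
spaces.

\section{Khintchine inequalities}

Our reference for noncommutative integration is \cite{FK86}. The trace
$\tau$ is normal, semi-finite and faithful, and $S(\tau)$ is the
$*$-algebra of $\tau$-measurable operators. The distribution function and
the generalized singular numbers of $z\in S(\tau)$ are
$$\lambda_t(z)=\tau\big(\mathbf 1_{(t,\infty)}(|z|)\big),\qquad
\mu_s(z)=\inf\{t>0:\lambda_t(z)\leq s\}.$$
The function $\lambda(z)$ is right continuous, so $\mu_s(z)\leq t$ if and
only if $\lambda_t(z)\leq s$. The fact we need is Ky Fan's inequality
$\mu_{r+s}(zz')\leq\mu_r(z)\mu_s(z')$ for $r,s>0$ (\cite{Fa51};
\cite{FK86}, lemma 2.5(vii)). In terms of distribution functions it reads
\begin{equation}\label{fan}
\lambda_{tt'}(zz')\leq\lambda_t(z)+\lambda_{t'}(z')
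\qquad(z,z'\in S(\tau),\ t,t'>0).
\end{equation}
We identify $z\in S(\tau)$ with $1\ot z\in S(\nu\ot\tau)$. As $\nu(1)=1$,
this does not change $\lambda(z)$.

The next two statements are lemma 2.1 and corollary 2.2 of \cite{DR13}.

\begin{lemma}\label{dist}
If $(c_i)$ satisfies \eqref{Linf}, then for all $x_1,\dots,x_d\in S(\tau)$
and $t\geq0$,
$$\lambda_{Ct}\Big(\sum_{i=1}^d c_i\ot x_i\Big)
\leq\lambda_t(x)+\lambda_t(x').$$
\end{lemma}

\begin{proof}
By right continuity we may take $t>0$. Put $a=\max(1,x/t)$,
$b=\max(1,x'/t)$ and $u_i=b^{-1}x_ia^{-1}$. Since $b^{-2}\leq1$ and
$a^{-2}\leq1$,
\begin{equation}\label{sq}
\sum_i u_i^*u_i\leq a^{-1}x^2a^{-1}=\min(x,t)^2,\qquad
\sum_i u_iu_i^*\leq b^{-1}x'^2b^{-1}=\min(x',t)^2.
\end{equation}
So $u_i\in\cM$, and $u=\sum c_i\ot u_i$ has norm at most $Ct$ by
(\ref{Linf}). Now $\sum c_i\ot x_i=bua$, and by (\ref{fan})
\[
\lambda_{Ct}(bua)\leq\lambda_1(b)+\lambda_{Ct}(u)+\lambda_1(a)
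=\lambda_t(x')+0+\lambda_t(x).\qedhere
\]
\end{proof}

A symmetric space is a Banach space $E$ of measurable functions on
$(0,\infty)$ in which $g\in E$ and $\mu(f)\leq\mu(g)$ imply $f\in E$ and
$\|f\|_E\leq\|g\|_E$. The space $E(\cM)$ consists of the $z\in S(\tau)$
with $\mu(z)\in E$, and $\|z\|_{E(\cM)}=\|\mu(z)\|_E$. When the $x_i$
belong to $E(\cM)$, so do $x$ and $x'$. We give $\cM\oplus\cM$ the trace
$\tau\oplus\tau$.

\begin{cor}\label{main}
If $(c_i)$ satisfies \eqref{Linf}, then for every symmetric space $E$ and
all $x_1,\dots,x_d\in E(\cM)$,
$$\Big\|\sum_{i=1}^d c_i\ot x_i\Big\|_{E(\cN\ot\cM)}
\leq C\,\|x\oplus x'\|_{E(\cM\oplus\cM)}.$$
\end{cor}

\begin{proof}
The right-hand side in lemma~\ref{dist} equals $\lambda_t(x\oplus x')$.
Hence $\mu(\sum c_i\ot x_i)\leq C\mu(x\oplus x')$.
\end{proof}

\begin{rk}
Inequality (\ref{fan}) is only the quickest way to conclude. The
factorization also yields an operator inequality, from which the theorem
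follows by monotonicity. Let $y=bua$ have polar decomposition $w|y|$, and
put $z=bw$ and $z'=ua/(Ct)$. Then $|y|=w^*y=Ct\,z^*z'$ is self-adjoint and
$z'^*z'\leq a^2$. Expanding $(z-z')^*(z-z')\geq0$ gives
$$|y|\leq\frac{Ct}{2}\,(a^2+w^*b^2w)
=Ct\;v^*\begin{pmatrix}a^2&0\\0&b^2\end{pmatrix}v,
\qquad v=\frac1{\sqrt2}\begin{pmatrix}1\\w\end{pmatrix}.$$
As $v$ is a contraction, $\mu_s(y)\leq Ct\,\mu_s(a^2\oplus b^2)$ for $s>0$
(\cite{FK86}, lemma 2.5(iii), (vi)). The last factor is at most $1$ as soon
as $t>\mu_s(x\oplus x')$, so again $\mu_s(y)\leq C\mu_s(x\oplus x')$. For
compact operators, this use of the arithmetic-geometric mean inequality is
close to an estimate of Audeh and Kittaneh \cite{AK12} for positive block
matrices.
\end{rk}

\section{Application to moment inequalities}

Let $\Phi:[0,\infty)\to[0,\infty)$ be continuous and non-decreasing, with
$\Phi(0)=0$, and assume that for some constant $D$,
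\begin{equation}\label{D2}
\Phi(2t)\leq D\,\Phi(t)\qquad(t\geq0).
\end{equation}
Khintchine inequalities for the moments $\tau(\Phi(|\cdot|))$ were studied
by Bekjan and Chen \cite{BC12}. Dirksen and Ricard answered a question
arising from that work by proving the upper inequality for all Orlicz
functions satisfying (\ref{D2}) with lower index $p_\Phi>1$ (\cite{DR13},
corollary 3.2). They first treat semi-circular variables. They then pass to
Rademacher variables using the complementation of the semi-circular span,
the Khintchine inequalities in $L_p$ and an interpolation theorem from
\cite{BC12}.

This detour can be avoided, because the identity $x_i=bu_ia$ and the bounds
(\ref{sq}) do not involve the $c_i$. It is enough to estimate $u$ by
(\ref{Lq}) for a single large $q$, and to integrate as in the classical
argument of Marcinkiewicz. Related distributional estimates for Rademacher
series are studied in \cite{JQSZ24}, and we claim no priority for the
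statements below.

\begin{lemma}\label{rad}
For $2\leq q<\infty$, $x_1,\dots,x_d\in S(\tau)$ and $t>0$,
$$\lambda_t\Big(\sum_{i=1}^d\varepsilon_i\ot x_i\Big)\leq(1+K_q)
\int_0^\infty\min\Big(1,\frac{\mu_s(x\oplus x')}{t}\Big)^q\,ds .$$
\end{lemma}

\begin{proof}
Recall that $\tau(f(|z|))=\int_0^\infty f(\mu_s(z))\,ds$ when $f$ is
continuous and non-decreasing with $f(0)=0$ (\cite{FK86}, corollary 2.8).
So the integral in the statement equals
$$I=t^{-q}\,\tau\big(\min(x,t)^q+\min(x',t)^q\big),$$
and $\lambda_t(x)+\lambda_t(x')\leq I$. Take $a$, $b$ and $u_i$ as in the
proof of lemma~\ref{dist}, and let $u=\sum\varepsilon_i\ot u_i$. By
Chebyshev's inequality, (\ref{Lq}) and (\ref{sq}),
$\lambda_t(u)\leq t^{-q}\|u\|_q^q\leq K_qI$. Since
$\sum\varepsilon_i\ot x_i=bua$, we conclude from (\ref{fan}):
\[
\lambda_t(bua)\leq\lambda_t(x')+\lambda_t(u)+\lambda_t(x)
\leq(1+K_q)I.\qedhere
\]
\end{proof}

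\begin{cor}
There is a constant $C_\Phi$, depending only on $D$, such that for all
$x_1,\dots,x_d\in S(\tau)$,
$$\mathbb E\,\tau\Big(\Phi\Big(\Big|\sum_{i=1}^d\varepsilon_ix_i\Big|\Big)\Big)
\leq C_\Phi\max\big\{\tau(\Phi(x)),\,\tau(\Phi(x'))\big\}.$$
\end{cor}

\begin{proof}
Choose $q\geq2$ with $2^q\geq2D$. For $r>0$, cutting the half-line at the
points $2^kr$, $k\geq0$, and using (\ref{D2}) gives
$$\int_0^\infty\min(1,r/t)^q\,d\Phi(t)
\leq\Phi(r)+\sum_{k\geq0}2^{-kq}\,\Phi(2^{k+1}r)\leq(1+2D)\,\Phi(r).$$
This bound is trivial for $r=0$. Let $y=\sum\varepsilon_i\ot x_i$. By
lemma~\ref{rad} and Tonelli's theorem,
$$\mathbb E\,\tau(\Phi(|y|))=\int_0^\infty\lambda_t(y)\,d\Phi(t)
\leq(1+K_q)(1+2D)\int_0^\infty\Phi\big(\mu_s(x\oplus x')\big)\,ds.$$
The last integral is $\tau(\Phi(x))+\tau(\Phi(x'))$, so we may take
$C_\Phi=2(1+K_q)(1+2D)$.
\end{proof}

\end{document}
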